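\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim*}{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rw}{R^{\mathrm{w}}}
\DeclareMathOperator{\reach}{reach}

\begin{document}

\title{Weak Ramsey numbers of Boolean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak copy of a poset $P$ in a poset $Q$ is the image of an injective, order-preserving map from $P$ to $Q$. Write $Q_n$ for the lattice of subsets of an $n$-element set. The weak poset Ramsey number $\Rw(P,Q)$ is the least $N$ such that $Q_N$, however its elements are colored blue and red, has a blue weak copy of $P$ or a red weak copy of $Q$.

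We prove that $\Rw(Q_n,Q_n)>n^{3/2}/\log^7 n$ for large $n$, improving the bound $2n+1$ of Cox and Stolee. Thus the exponent $3/2$, recently obtained by Gajdzica, Hodor and Micek for induced copies, also holds for weak copies.

Off the diagonal, we show that $\Rw(Q_m,Q_n)=O(n\log m+m^2)$, where the standard bound has order $mn$. We also find the exact value $\Rw(Q_m,Q_n)=n+2^m-1$ for all $n\ge 2^{3m+10}$.
\end{abstract}

\section{Introduction}

A \textit{poset} is a set with a reflexive, antisymmetric and transitive relation $\le$. Its elements are called \textit{vertices}. The \textit{Boolean lattice} $\QQ(\bZ)$ consists of all subsets of a ground set $\bZ$, ordered by inclusion, and we write $Q_n$ for it when $|\bZ|=n$. An injection $\psi\colon P\to Q$ between posets is a \textit{weak embedding} if $\psi(X)\le\psi(Y)$ whenever $X\le Y$. Its image is a \textit{weak copy} of $P$. If incomparable vertices also have incomparable images, the copy is \textit{induced}.

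A \textit{blue/red coloring} gives each vertex of a poset one of these two colors, and a copy is \textit{blue} or \textit{red} if all its vertices are. The \textit{weak poset Ramsey number} is
\begin{multline*}
\Rw(P,Q)=\min\{N:\ \text{each blue/red coloring of $Q_N$ has}\\
\text{a blue weak copy of $P$ or a red weak copy of $Q$}\}.
\end{multline*}
Asking for induced copies instead defines the \textit{poset Ramsey number} $R(P,Q)$. Clearly $\Rw(P,Q)\le R(P,Q)$.

The main problem in both settings is the order of growth for $P=Q=Q_n$. Axenovich and Walzer \cite{AW} proved that $2n\le R(Q_n,Q_n)\le n^2+2n$. Lu and Thompson \cite{LT} lowered the upper bound to $n^2-n+2$, and Axenovich and Winter \cite{Diag} to $n^2-(1-o(1))n\log n$. The lower bound was raised to $2.02n$ by Winter \cite{WEH} and to about $2.7n$ by Ivan and Wessels \cite{IW}. Very recently, Gajdzica, Hodor and Micek \cite{GHM} proved that
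\begin{equation}\label{eq:GHM}
R(Q_n,Q_n)>2^{-13}(n/\ln n)^{3/2}\quad\text{for large }n.
\end{equation}

Much less is known about weak copies. For large $n$, Cox and Stolee \cite{CS} and Axenovich and Winter \cite{Diag}, respectively, showed that
$$2n+1\le\Rw(Q_n,Q_n)\le 0.96n^2.$$
Winter \cite{Thesis} asked whether his coloring for the bound $2.02n$ also avoids weak copies. The difficulty is that weak copies are far less rigid. In an induced copy of $Q_n$, each ground element $x$ of $Q_n$ has a private element of the host, which lies in the image of $A$ exactly when $x\in A$. The proof of (\ref{eq:GHM}) uses these private elements at every step, and a weak copy need not have any. Our main result is that the exponent in (\ref{eq:GHM}) survives without them.

\begin{theorem}\label{thm:diag}
For sufficiently large $n$,
$$\Rw(Q_n,Q_n)>\frac{n^{3/2}}{\log^7 n}.$$
\end{theorem}

All logarithms written $\log$ have base $2$. The proof has two parts. First we color the host lattice according to a monotone potential. At a red vertex, a few elements from any large set suffice to raise the potential, and at a blue vertex, a few suffice to lower it. Then we find a substitute for the private elements by running a reversible random walk on the weak copy.

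\bigskip

In the off-diagonal setting, the bound $R(Q_m,Q_n)\le mn+m+n$ from \cite{AW} applies to weak copies as well. It was improved by about $n\log m$ in \cite{Diag}. For weak copies we replace the product $mn$ by a sum.

\begin{theorem}\label{thm:upper}
Let $m,n\ge2$. Then
$$\Rw(Q_m,Q_n)\le n+8n\log(2m+2)+16m^2.$$
Moreover, for each fixed $\varepsilon>0$ and $m\le n^{1/2-\varepsilon}$, we have $\Rw(Q_m,Q_n)=n+O\big(\tfrac{n\log m}{\log n}\big)$.
\end{theorem}

Since $\Rw(Q_m,Q_n)\ge\Rw(Q_m,Q_m)$ for $m\le n$, the two theorems show that the linear behavior in $n$ ends at a polynomial threshold.

\begin{corollary}\label{cor:ranges}
Fix $\varepsilon>0$ and let $2\le m\le n$ with $n\to\infty$. The ratio $\Rw(Q_m,Q_n)/n$ tends to $1$ if $m=n^{o(1)}$, is bounded if $m\le n^{1/2-\varepsilon}$, and tends to infinity if $m\ge n^{2/3+\varepsilon}$.
\end{corollary}

For fixed $m\ge2$ and large $n$, the known bounds are
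$$n+m+1\le\Rw(Q_m,Q_n)\le n+2^m-1,$$
see Gr\'osz, Methuku and Tompkins \cite{GMT} and Cox and Stolee \cite{CS}. Our last result closes this exponential gap.

\begin{theorem}\label{thm:exact}
Let $P$ be a poset on at least two vertices that has a greatest or a least vertex. If $n\ge1000|P|^3$, then $\Rw(P,Q_n)=n+|P|-1$. In particular, $\Rw(Q_m,Q_n)=n+2^m-1$ for $m\ge1$ and $n\ge2^{3m+10}$.
\end{theorem}

Section \ref{sec:prelim} fixes notation and recalls two known lemmas. Theorem \ref{thm:diag} is proved in Section \ref{sec:diag}, Theorem \ref{thm:upper} in Section \ref{sec:upper}, and Theorem \ref{thm:exact} in Section \ref{sec:exact}. Open problems are collected in Section \ref{sec:remarks}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation and definitions}

Let $[n]=\{1,\dots,n\}$. The \textit{distance} between two sets $A$ and $B$ is $|A\triangle B|$. A real function $F$ on a family of sets is \textit{monotone} if $A\subseteq B$ implies $F(A)\le F(B)$.

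A \textit{$p$-random} subset of $[N]$ contains each element independently with probability $p$. We use the thinning property of the Poisson distribution. If the number of independent samples is Poisson with mean $\Lambda$, and each sample has some property with probability $q$, then the number of samples with that property is Poisson with mean $\Lambda q$.

\subsection{Two known lemmas}

The first lemma goes back to \cite{GMT}, see also \cite{QnV}. We include the short proofs of both lemmas.

\begin{lemma}[Chain Lemma]\label{lem:chain}
Let $\bX$ and $\bY=\{y_1,\dots,y_k\}$ be disjoint sets with $|\bX|=n$. If a blue/red coloring of $\QQ(\bX\cup\bY)$ has no red induced copy of $Q_n$, then there are sets $X_0\subseteq X_1\subseteq\dots\subseteq X_k\subseteq\bX$ such that $X_i\cup\{y_1,\dots,y_i\}$ is blue for every $i\in\{0,\dots,k\}$.
\end{lemma}

\begin{proof}
For $A\subseteq\bX$, let $\iota(A)$ be the largest $i\in\{0,\dots,k+1\}$ for which there are sets $X_0\subseteq\dots\subseteq X_{i-1}\subseteq A$ with $X_j\cup\{y_1,\dots,y_j\}$ blue for all $j<i$. The function $\iota$ is monotone. If $\iota(\bX)\le k$, then each set $A\cup\{y_1,\dots,y_{\iota(A)}\}$ is red by maximality, and these sets form an induced copy of $Q_n$. Hence $\iota(\bX)=k+1$.
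\end{proof}

The second lemma is a form of the bound of Varopoulos \cite{Var} and Carne \cite{Carne}, with Carne's proof.

\begin{lemma}[Varopoulos--Carne bound]\label{lem:carne}
Let $A_0,A_1,\dots$ be a stationary reversible Markov chain on $\QQ([n])$ whose stationary distribution $\nu$ is positive, and whose consecutive states have distance at most $1$. Let $\cS,\cT\subseteq\QQ([n])$ be such that $|S\triangle T|>j$ for all $S\in\cS$ and $T\in\cT$. Then for every $t\ge1$,
$$\Prob(A_0\in\cS,\ A_t\in\cT)\le2e^{-j^2/(2t)}.$$
\end{lemma}

\begin{proof}
The transition operator $M$ is self-adjoint on $L^2(\nu)$ and has its spectrum in $[-1,1]$. Let $H_i$ be the Chebyshev polynomial of degree $i$, defined by $H_i(\cos\theta)=\cos(i\theta)$. Let $\xi$ be a sum of $t$ independent uniform signs. From $(\cos\theta)^t=\E\cos(\xi\theta)$ we get $M^t=\E\,H_{|\xi|}(M)$.

The inner product $\langle 1_\cS,H_i(M)1_\cT\rangle$ is $0$ for $i\le j$, since the chain cannot get from $\cS$ to $\cT$ in at most $j$ steps. It is at most $1$ for every $i$, since $H_i(M)$ has norm at most $1$. Therefore the probability in question, $\langle1_\cS,M^t1_\cT\rangle$, is at most $\Prob(|\xi|>j)\le2e^{-j^2/(2t)}$.
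\end{proof}

\section{Lower bound on Ramsey number $\Rw(Q_n,Q_n)$}\label{sec:diag}

\subsection{Construction of a coloring with a potential}

\begin{lemma}[Potential Lemma]\label{lem:potential}
Let $N$ be sufficiently large, let $d=\lceil\log N\rceil$, and let $W\in[N]$. There are a blue/red coloring of $\QQ([N])$ and a monotone integer-valued function $F$ on $\QQ([N])$ with $0\le F\le4dN/W$, such that the following holds for all $Z,Y\subseteq[N]$ with $|Y|\ge4dW$.
\begin{enumerate}
\item[(i)] If $Z$ is red and $Y\cap Z=\varnothing$, then $F(Z\cup D)>F(Z)$ for some $D\subseteq Y$ with $|D|\le d^2$.
\item[(ii)] If $Z$ is blue and $Y\subseteq Z$, then $F(Z\setminus D)<F(Z)$ for some $D\subseteq Y$ with $|D|\le d^2$.
\end{enumerate}
\end{lemma}

The bands and the random tests in the proof, and the estimates for properties (A) and (B), are adapted from \cite{GHM}. The tests there were inspired by a random formula of Talagrand \cite{Tal}. Here we arrange the tests in a hierarchy and read the color off its top rank, which keeps the sets $D$ polylogarithmic in size.

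\begin{proof}
For an integer $b$ with $0\le b\le N/W$, consider the \textit{band}
$$\cB_b=\{Z\subseteq[N]:\ bW\le|Z|<(b+1)W\}.$$
On each band separately, we define a coloring and a monotone function $f$ with values in $\{0,\dots,2d-1\}$, and we put $F(Z)=2db+f(Z)$ for $Z\in\cB_b$. Then $F$ is monotone and $0\le F<2d(N/W+1)\le4dN/W$. Moreover, $F$ is strictly larger on a higher band. So when we check (i) or (ii) for a set $D$, we may assume that $Z\cup D$ or $Z\setminus D$, respectively, lies in the same band as $Z$. From now on, fix a band $\cB=\cB_b$.

\medskip
\noindent\textbf{Tests.}
A \textit{test} is a finite list of subsets of $[N]$, called its \textit{members}. A set \textit{passes} the test if it intersects every member. Let $p=1/(2W)$. A \textit{random test} consists of independent $p$-random subsets of $[N]$, whose number is Poisson with mean $4d(1-p)^{-(b+1)W}$. For $Z\in\cB$, the number of members disjoint from $Z$ is Poisson with mean
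$$\mu(Z)=4d(1-p)^{|Z|-(b+1)W}.$$
Since $(1-p)^W\ge1/2$, we have $4d\le\mu(Z)\le8d$.

\medskip
\noindent\textbf{Nodes.}
A \textit{node} is a triple $(h,S,i)$ consisting of a \textit{rank} $h\ge0$, a \textit{support} $S\subseteq[N^2]$ and an \textit{index} $i\in[N^2]$, such that either
$$h=0\ \text{ and }\ S=\{i\},\qquad\text{or}\qquad h\ge1\ \text{ and }\ (3/2)^h\le|S|\le N.$$
We identify the nodes of rank $0$ with their indices. They form one \textit{group}. Nodes of positive rank are divided into groups according to the pair $(h,S)$. Thus every group has $N^2$ nodes, and there are $2^{O(N\log N)}$ groups. Every rank is at most $\log_{3/2}N\le1.71d$.

Give each node its own independent random test. A node of rank $0$ is \textit{active} for $Z$ if $Z$ passes its test. A node $(h,S,i)$ with $h\ge1$ is \textit{active} for $Z$ if $Z$ passes its test and $S$ is the union of the supports of two, possibly equal, nodes of rank $h-1$ that are active for $Z$. Induction on the rank gives two facts. A node that is active for $Z$ is active for every superset of $Z$. If a node is active for $Z$, then so are all nodes of rank $0$ in its support.

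\begin{claim*}
With positive probability, the following holds for all $Z\in\cB$ and all $Y\subseteq[N]$ with $|Y|\ge4dW$.
\begin{enumerate}
\item[(A)] If $Y\cap Z=\varnothing$, then every group has a node whose test is passed by $Z\cup D$ for some $D\subseteq Y$ with $|D|\le32d$.
\item[(B)] If $Y\subseteq Z$, then the test of every node of rank $0$ has a member $C$ with $C\cap Z\subseteq Y$ and $|C\cap Z|=d$.
\item[(C)] Fewer than $N$ nodes are active for $Z$.
\end{enumerate}
\end{claim*}

For (A), fix $Z$, $Y$ and one test. By Markov's inequality, more than $32d$ members miss $Z$ with probability at most $1/4$. Some member misses $Z\cup Y$ with probability at most $8d(1-p)^{|Y|}\le8de^{-2d}\le1/4$. If neither happens, we obtain $D$ by picking an element of $Y$ from each member that misses $Z$. So a given group has no suitable node with probability at most $2^{-N^2}$. Summing over the groups and the at most $3^N$ pairs $(Z,Y)$, we see that (A) fails with probability $o(1)$.

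For (B), the number of suitable members of a given test is Poisson with mean
$$\mu(Z)\binom{|Y|}{d}\Big(\frac p{1-p}\Big)^d\ge4d\Big(\frac{|Y|p}{d}\Big)^d\ge4d\cdot2^d\ge4dN.$$
So (B) fails with probability at most $N^2\cdot3^Ne^{-4dN}=o(1)$.

For (C), suppose that at least $N$ nodes are active for $Z$. Sort the active nodes by non-decreasing rank and keep the first $N$. Each entry of this list is determined by its index and, if its rank is positive, by the positions of two earlier entries. Hence the list belongs to a fixed collection of at most $(N^2\cdot N^2)^N$ lists of $N$ distinct nodes. The set $Z$ passes all $N$ tests of a given list with probability at most $e^{-4dN}\le N^{-5N}$. So (C) fails with probability at most $2^NN^{4N}N^{-5N}=o(1)$.

These estimates are uniform in $W$ and $b$, and the claim follows. Fix tests that satisfy (A), (B) and (C).

\medskip
\noindent\textbf{The coloring.}
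Let $Z\in\cB$. If no node is active for $Z$, put $f(Z)=0$ and color $Z$ red. Otherwise, let $h$ be the largest rank of a node that is active for $Z$, and put $f(Z)=h+1$. Call the supports of the active nodes of rank $h$ the \textit{top supports} of $Z$. Color $Z$ red if it has top supports $S$ and $S'$, possibly equal, with
$$|S\cup S'|\ge(3/2)^{h+1},$$
and blue otherwise. The function $f$ is monotone, and $f\le1.71d+1<2d$.

\medskip
\noindent\textbf{Proof of (i).}
Let $Z$ be red. If $f(Z)=0$, apply (A) to the group of rank $0$. We obtain $D$ with $f(Z\cup D)\ge1$. Otherwise, let $h$, $S$ and $S'$ be as in the definition of the coloring. All nodes in $S\cup S'$ are active for $Z$, so $|S\cup S'|<N$ by (C). Thus there is a group with rank $h+1$ and support $S\cup S'$. By (A), one of its nodes is active for $Z\cup D$ for a suitable $D\subseteq Y$, so $f(Z\cup D)\ge h+2>f(Z)$. In both cases $|D|\le32d\le d^2$.

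\medskip
\noindent\textbf{Proof of (ii).}
Let $Z$ be blue, let $f(Z)=h+1$, and put $s=(3/2)^h$. Fix a top support $S$. Every top support $S'$ satisfies $|S'|\ge s$ and $|S\cup S'|<3s/2$. As $|S|\ge s$, this gives
$$|S\cap S'|=|S|+|S'|-|S\cup S'|>|S|-s/2\ge|S|/2.$$
By averaging, for any non-empty family of top supports, some element of $S$ lies in more than half of them. By (C), there are fewer than $N\le2^d$ top supports. So a greedy choice yields a set $I\subseteq S$ with $|I|\le d$ that meets every top support.

For each $i\in I$, take a member $C_i$ of the test of $i$ as in (B), and let $D=\bigcup_{i\in I}(C_i\cap Z)$. Then $D\subseteq Y$, $|D|\le d^2$, and no $i\in I$ is active for $Z\setminus D$. Suppose that a node of rank at least $h$ is active for $Z\setminus D$. Then it is active for $Z$, so its support is a top support of $Z$ and contains some $i\in I$. This $i$ is then active for $Z\setminus D$, a contradiction. Hence $f(Z\setminus D)\le h<f(Z)$.
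\end{proof}

\subsection{A weighting of the weak copy}

We now prove Theorem \ref{thm:diag}. Let $n$ be large and put
$$N=\Big\lfloor\frac{n^{3/2}}{\log^7n}\Big\rfloor,\quad d=\lceil\log N\rceil,\quad W=\Big\lfloor\frac n{1000d^2}\Big\rfloor,\quad j=\big\lceil\sqrt{n\log n}\,\big\rceil,\quad J=d^2j.$$
Take the coloring and the function $F$ from Lemma \ref{lem:potential}. Suppose for a contradiction that $\psi\colon\QQ([n])\to\QQ([N])$ is a weak embedding with a monochromatic image.

We may assume that every vertex of the image has property (i). If the image is red, this holds already. If it is blue, replace $\psi$ and $F$ by
$$A\mapsto[N]\setminus\psi([n]\setminus A)\qquad\text{and}\qquad Z\mapsto\lfloor4dN/W\rfloor-F([N]\setminus Z).$$
These are again a weak embedding and a monotone integer-valued function with the same bounds, and (ii) turns into (i).

For $A\subseteq[n]$, let
$$\reach(A)=\bigcup_{B\subseteq[n],\ |B|\le j}\psi(A\cup B)\setminus\psi(A).$$
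This set takes the place of the private elements of an induced copy. Call $A$ \textit{wide} if $|\reach(A)|\ge4dW$. We construct a distribution under which wide sets are rare, although no set is much more likely than under the uniform distribution.

Let $G=F\circ\psi$, which is monotone. Give $A\subseteq[n]$ the weight $w(A)=n^{2JG(A)}$, and let $\nu$ be the probability distribution on $\QQ([n])$ proportional to $w$.

Suppose that $A$ is wide. Property (i), applied with $Y=\reach(A)$, gives at most $d^2$ elements of $\reach(A)$ whose addition to $\psi(A)$ raises $F$. Each of them enters the image after at most $j$ elements are added to $A$. Since $\psi$ preserves inclusions, there is a set $A^+\supset A$ with $|A^+\setminus A|\le J$ and $G(A^+)\ge G(A)+1$. Hence $w(A)\le n^{-2J}w(A^+)$. A given set equals $A^+$ for at most $n^J$ wide sets $A$. Summing over all wide sets, we obtain
\begin{equation}\label{eq:wide}
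\nu(\{A:\ A\text{ is wide}\})\le n^{-J}=o(1).
\end{equation}

Next, $J=O(\sqrt n\log^{5/2}n)$ and $dN/W=O(\sqrt n/\log^4n)$. Thus for every $A$,
$$0\le\log w(A)\le2J\log n\cdot\frac{4dN}W=O\Big(\frac n{\sqrt{\log n}}\Big).$$
So $\nu$ is at most $2^{o(n)}$ times the uniform distribution, and Hoeffding's inequality gives
\begin{equation}\label{eq:large}
\nu(\{A:\ |A|>3n/4\})\le2^{o(n)}e^{-n/8}=o(1).
\end{equation}

\subsection{Completion of the proof}

Consider the Metropolis chain for $\nu$. In state $A$, it picks $x\in[n]$ uniformly at random. It then moves to $A'=A\triangle\{x\}$ with probability $\min\{1,w(A')/w(A)\}$, and stays at $A$ otherwise. This chain is reversible with respect to $\nu$. Let $A_0,A_1,\dots$ be the chain with $A_0$ distributed according to $\nu$, and put $t=\lfloor n/30\rfloor$. We show that in $t$ steps the chain is likely to move far while its image stays close, and that this contradicts the injectivity of $\psi$.

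\medskip
\noindent\textbf{The image stays close.}
For $y\in[N]$, let
$$\cT_y=\{A:\ y\in\psi(A)\}\qquad\text{and}\qquad\cS_y=\{A:\ y\notin\psi(A)\cup\reach(A)\}.$$
If $A\in\cS_y$ and $A'\in\cT_y$, then $y\in\psi(A\cup A')$, and hence $|A'\setminus A|>j$. By Lemma \ref{lem:carne},
$$\Prob(A_0\in\cS_y,\ A_t\in\cT_y)\le2e^{-j^2/(2t)}\le2n^{-15}.$$
Summing over $y$ shows that $\psi(A_t)\setminus\psi(A_0)\subseteq\reach(A_0)$ with probability $1-o(1)$. By reversibility, the same holds with $A_0$ and $A_t$ interchanged. By (\ref{eq:wide}), with probability $1-o(1)$ neither $A_0$ nor $A_t$ is wide. Therefore
\begin{equation}\label{eq:close}
\Prob\big(|\psi(A_0)\triangle\psi(A_t)|<8dW\big)=1-o(1).
\end{equation}

\medskip
\noindent\textbf{The chain moves far.}
Since $w$ is monotone, the chain moves whenever it picks an element outside its current state. By (\ref{eq:large}) and stationarity, each step is a move with probability at least $1/5$. Among the first $t$ steps, let $U$ be the number of moves and $V$ the number of pairs of steps that pick the same element. At most $2V$ steps pick an element that is picked more than once, so $|A_0\triangle A_t|\ge U-2V$. Hence
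$$\E\,|A_0\triangle A_t|\ge\frac t5-\frac{t^2}n\ge\frac t6.$$
As the distance never exceeds $t$, it follows that
\begin{equation}\label{eq:far}
\Prob\big(|A_0\triangle A_t|\ge t/12\big)\ge1/12.
\end{equation}

\medskip
\noindent\textbf{The contradiction.}
Condition on $A_0=A$. Since $\psi$ is injective, the number of sets $A'$ with $|\psi(A)\triangle\psi(A')|<8dW$ is at most
$$N^{8dW}\le2^{8d^2W}\le2^{n/125}.$$
To arrive at a given set $A'$ at distance $u$ from $A$, the chain has to pick each of $u$ given elements at one of the $t$ steps. This has probability at most $(t/n)^u\le30^{-u}$, which for $u\ge t/12$ is at most $2^{-n/80}$. So the events in (\ref{eq:close}) and (\ref{eq:far}) occur together with probability at most $2^{n/125-n/80}=o(1)$. But by (\ref{eq:close}) and (\ref{eq:far}), this probability is at least $1/12-o(1)$.

Hence the coloring of $\QQ([N])$ has no monochromatic weak copy of $Q_n$, and $\Rw(Q_n,Q_n)\ge N+1$. This proves Theorem \ref{thm:diag}.\qed

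\section{Upper bound on Ramsey number $\Rw(Q_m,Q_n)$}\label{sec:upper}

We count the blue chains that the Chain Lemma provides for different orderings, as was done for fixed posets in \cite{GMT} and \cite{WI}. The blue copy of $Q_m$ is placed layer by layer in a sequence of intervals, like the outer layers in the sausage chain of \cite{Diag}.

\begin{lemma}\label{lem:count}
Let $L\ge2$ be an integer with $m^2L\log L>n\log(2m+2)$. Then $\Rw(Q_m,Q_n)\le n+8m^2L$.
\end{lemma}

\begin{proof}
Let $\bX,\bY_1,\dots,\bY_{2m}$ be disjoint sets with $|\bX|=n$ and $|\bY_i|=4mL$. Suppose that a coloring of the Boolean lattice on their union has no blue weak copy of $Q_m$ and no red weak copy of $Q_n$.

Let $U$ be the number of ordered partitions of $\bY_i$ into $L$ blocks of size $4m$. By splitting $\bY_i$ into $4m$ sets of size $L$ and sending the elements of each set to different blocks, we see that
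$$U\ge(L!)^{4m}\ge L^{2mL}.$$
A \textit{refinement} is a choice of such a partition for every $i\in[2m]$. For each of the $U^{2m}$ refinements, fix an ordering that lists $\bY_1,\dots,\bY_{2m}$ in turn, block by block, and fix a blue chain given by Lemma \ref{lem:chain} for this ordering. The chain contains sets
$$Z_i=X_i\cup\bY_1\cup\dots\cup\bY_i,\qquad i\in\{0,\dots,2m\},$$
where $X_0\subseteq\dots\subseteq X_{2m}\subseteq\bX$. Call $(Z_0,\dots,Z_{2m})$ the \textit{type} of the refinement. There are at most $(2m+2)^n$ types.

Fix a type. Call $i\in[2m]$ \textit{rich} if at least $2^m$ blue sets lie strictly between $Z_{i-1}$ and $Z_i$. If $m+1$ indices were rich, we could map the $m+1$ layers of $Q_m$, in order, injectively to the blue sets in these intervals. This would give a blue weak copy of $Q_m$. So we can choose $m$ indices that are not rich.

In a refinement of this type, the partition of $\bY_i$ is determined by the $L-1$ sets of its blue chain at which one block of $\bY_i$ ends and the next begins. These sets lie strictly between $Z_{i-1}$ and $Z_i$. So for each of the $m$ chosen indices there are at most $2^{mL}$ possible partitions, and at most $U^m2^{m^2L}$ refinements have the given type. It follows that
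$$L^{2m^2L}\le U^m\le(2m+2)^n\,2^{m^2L}.$$
Taking logarithms and using $\log L\ge1$ gives $m^2L\log L\le n\log(2m+2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For the first bound, apply Lemma \ref{lem:count} with $L=\lfloor n\log(2m+2)/m^2\rfloor+2$. For the second, let $m\le n^{1/2-\varepsilon}$ and
$$L=\Big\lceil\frac{2n\log(2m+2)}{\varepsilon m^2\log n}\Big\rceil.$$
For large $n$ we have $L\ge n^\varepsilon$, so $m^2L\log L\ge2n\log(2m+2)$ and the lemma applies. Finally, $8m^2L=O(n\log m/\log n)$, where the constant depends only on $\varepsilon$.
\end{proof}

\section{Exact value of Ramsey number $\Rw(P,Q_n)$}\label{sec:exact}

The blue sets in the next proof form a forest, in which each set records the path that leads to it. This is the idea behind the shrubs of Axenovich and Winter \cite{QnV}, which exclude induced copies of $Q_n$. To exclude weak copies, we make the record tolerate a bounded number of errors.

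\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Lemma \ref{lem:chain}, a coloring of $Q_{n+|P|-1}$ without a red copy of $Q_n$ has a blue chain on $|P|$ vertices, which is a weak copy of $P$. This is the known upper bound.

For the lower bound we may assume, by taking complements, that $P$ has a greatest vertex. Let $k=|P|-2$ and $N=n+k$. Choose a prime $q$ with $N^{1/3}<q\le2N^{1/3}$. Since $n\ge1000|P|^3$, we have $q>10k$ and $(k+1)q^2\le N$. Fix pairwise disjoint sets $\Pi_1,\dots,\Pi_{k+1}\subseteq[N]$, each identified with the plane $\F_q^2$.

\medskip
\noindent\textbf{The coloring.}
For $i\in[k+1]$, a \textit{history} of length $i$ is a sequence
$$\omega=(S,c_1,y_1,c_2,\dots,y_{i-1},c_i),$$
where $S\subseteq[N]$ has at most $k$ elements, $c_1,\dots,c_i\in\F_q$ and $y_1,\dots,y_{i-1}\in[N]$. For $\ell\le i$, let $\omega_\ell$ be the initial segment of $\omega$ that ends with $c_\ell$.

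For fixed $i$, there are at most $(N+1)^k(qN)^k\le q^{7k}$ choices for all entries but the last. Assign to these choices distinct polynomials over $\F_q$ of degree at most $7k$ with constant term $0$. Let $C(\omega)\subseteq\Pi_i$ be the graph of the assigned polynomial plus the constant $c_i$. These sets have $q$ elements each and satisfy the following.
\begin{itemize}
\item If $\omega\ne\omega'$, then $|C(\omega)\cap C(\omega')|\le7k$.
\item If $\omega\ne\omega'$ differ only in their last entry, then $C(\omega)\cap C(\omega')=\varnothing$.
\end{itemize}
For every history $\omega$ as above, color the set
$$Z(\omega)=S\cup\{y_1,\dots,y_{i-1}\}\cup C(\omega_1)\cup\dots\cup C(\omega_i)$$
blue. Color all other sets red.

\medskip
\noindent\textbf{There is no blue weak copy of $P$.}
Let $\omega$ have length $i$, and let $\omega'$ be a history other than $\omega_1,\dots,\omega_i$. The set $C(\omega')$ lies in a single plane, so it meets $Z(\omega)$ in at most $7k+2k<q$ elements. Thus $Z(\omega')\not\subseteq Z(\omega)$. It follows that each blue set contains at most $k+1$ blue sets, itself included. The greatest vertex of a blue weak copy of $P$ would contain $k+2$.

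\medskip
\noindent\textbf{There is no red weak copy of $Q_n$.}
Suppose that $\psi\colon\QQ([n])\to\QQ([N])$ is a weak embedding with a red image. It preserves strict inclusions, so the \textit{excess} $e(A)=|\psi(A)|-|A|$ is monotone and takes values in $\{0,\dots,k\}$.

Start with the empty set and add one element at a time, as long as some element raises the excess. We stop at a set $A_0$ with $|A_0|\le k$ such that, for each $x\in[n]\setminus A_0$,
$$\psi(A_0\cup\{x\})=\psi(A_0)\cup\{z_x\}$$
for a single new element $z_x$. The elements $z_x$ are distinct, since $\psi$ is injective. Let $K$ consist of $\psi(A_0)$ and all $z_x$. Then $|K|\ge n$, so at most $k$ elements of $[N]$ lie outside $K$. Moreover, for every $C\subseteq K$ there is a set $B\subseteq[n]$ with $|B|\le|C|$ and $C\subseteq\psi(A_0\cup B)$.

Choose $S\subseteq\psi(A_0)$ with $|S|=|A_0|$, and put $T_0=S$. For $i=1,\dots,k+1$, we choose $c_i$, $y_i$ and $A_i\supseteq A_{i-1}$ such that $\omega_i=(S,c_1,y_1,\dots,c_i)$ and $T_i=Z(\omega_i)\cup\{y_i\}$ satisfy
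\begin{equation}\label{eq:excess}
T_i\subseteq\psi(A_i)\qquad\text{and}\qquad|T_i|\ge|A_i|+i.
\end{equation}
Note that (\ref{eq:excess}) holds for $i=0$. Suppose that it holds for $i-1$. At most $2k$ elements of $\Pi_i$ lie in $T_{i-1}$, and at most $k$ lie outside $K$. The $q>3k$ choices of $c_i$ give pairwise disjoint sets $C(\omega_i)$, so we can choose $c_i$ with $C(\omega_i)\subseteq K\setminus T_{i-1}$. Adding at most $q$ elements to $A_{i-1}$, we obtain a set $A_i$ with
$$Z(\omega_i)=T_{i-1}\cup C(\omega_i)\subseteq\psi(A_i).$$
The inclusion is strict, because $Z(\omega_i)$ is blue and $\psi(A_i)$ is red. Choose $y_i\in\psi(A_i)\setminus Z(\omega_i)$. Then $|T_i|=|T_{i-1}|+q+1\ge|A_i|+i$, as required.

For $i=k+1$, (\ref{eq:excess}) gives $e(A_{k+1})\ge k+1$, a contradiction. Hence $\Rw(P,Q_n)\ge N+1=n+|P|-1$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:diag} and the upper bound of \cite{Diag} give
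$$n^{3/2-o(1)}\le\Rw(Q_n,Q_n)\le0.96n^2.$$
We have not determined the exponent, and our results do not decide the conjecture of Lu and Thompson \cite{LT} that $R(Q_n,Q_n)=o(n^2)$. No attempt was made to optimize the power of the logarithm in Theorem \ref{thm:diag}.

The loss of $\sqrt n$ in our proof comes from the radius $j$ in the definition of $\reach(A)$, and it seems to reflect a real feature of weak copies. In a weak embedding, an element of the host may record whether $A$ contains the majority of some large set. Then a typical $A$ is at distance of order $\sqrt n$ from the nearest set with a different record. This is only a heuristic, but it suggests that Theorem \ref{thm:diag} has the right exponent.

\begin{conjecture}\label{conj:weak}
$\Rw(Q_n,Q_n)=n^{3/2+o(1)}$.
\end{conjecture}

In \cite{Diag} it was conjectured that, for every $\varepsilon>0$, $R(Q_m,Q_n)\le n\cdot m^\varepsilon$ whenever $m\le n$ and $m$ is large. By (\ref{eq:GHM}) this fails on the diagonal, and Theorem \ref{thm:diag} shows that it fails even for weak copies. On the other hand, Theorem \ref{thm:upper} proves its weak version for all $m\le\sqrt n$. It remains to locate, between $n^{1/2}$ and $n^{2/3}$, the value of $m$ at which $\Rw(Q_m,Q_n)$ ceases to be $n^{1+o(1)}$. We expect the upper end to be the truth, and propose the following strengthening of Conjecture \ref{conj:weak}.

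\begin{conjecture}
For $m\le n$, $\Rw(Q_m,Q_n)=\big(n+m^{3/2}\big)\,n^{o(1)}$.
\end{conjecture}

\end{document}
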